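\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Tp}{T_{poly}}
\newcommand{\Dp}{D_{poly}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cur}{\mathrm{Cur}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Cyclic formality for singular traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the cyclic formality theorem from volume forms to distributions, and from polydifferential operators to non-local cochains. The comparison morphism is a quasi-isomorphism if and only if the distribution is nowhere flat. We also extend the polydifferential theorem to manifolds with boundary and to densities vanishing along a smooth hypersurface.
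\end{abstract}
\maketitle

\section{Introduction}
Kontsevich's formality theorem \cite{K} compares the polyvector fields $\Tp(M)$ on a manifold with the polydifferential operators $\Dp(M)$. Its cyclic companion, conjectured by Kontsevich (see \cite{Sh1}), was proved by Willwacher and Calaque.

\begin{thm}[\cite{WC}]\label{thm:WC}
For a manifold $M$ without boundary and a volume form $\omega$, the dg Lie algebra of cyclic polydifferential operators is $L_\infty$-quasi-isomorphic to $(\Tp^{\bullet+1}(M)[u],u\dv_\omega)$, where $u$ has degree $2$.
\end{thm}

Put $A=C^\infty(M)$. A multilinear map $\Psi:A^n\to A$ is \emph{cyclic} with respect to a functional $\tau$ if
\begin{equation}\label{eq:cyclic}
\tau\big(a_0\Psi(a_1,\dots,a_n)\big)=(-1)^n\tau\big(a_n\Psi(a_0,\dots,a_{n-1})\big)
\end{equation}
for all compactly supported $a_i$. This makes sense for any $\Psi$ and any distribution $\tau$. Theorem \ref{thm:WC} requires $\Psi$ to be polydifferential and $\tau$ to be integration against a smooth form without zeros. We remove both restrictions.

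From now on $M$ is a second countable manifold of dimension $d\geq1$. It need not be compact or orientable, and it may have corners. A $p$-current is a continuous functional on the compactly supported $p$-forms, which are not required to vanish at the boundary. We write $\Cur^p$ for the space of $p$-currents, so $\Cur^0$ is the space of distributions.

Let $C(M)$ be the dg Lie algebra of continuous, properly supported Hochschild cochains of $A$, with the $n$-linear maps in degree $n-1$. Let $C(M)^\tau$ be the subalgebra defined by \eqref{eq:cyclic}. On the geometric side we use the dg Lie algebra
\begin{equation}\label{eq:model}
\ft_\tau=\Tp^{\bullet+1}(M)\ltimes u\,\Cur[u],\qquad
\gamma+\nu\ \stackrel{d}{\longmapsto}\ u\dv(\gamma\tau+\nu).
\end{equation}
Here $u^j\Cur^p$ has degree $p+2j-1$, and $\dv$ is the boundary operator on currents. The currents form an abelian ideal on which polyvector fields act by Lie derivatives. In Section \ref{sec:comp} we construct, for every $\tau$, an $L_\infty$-morphism
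\[
\Phi_\tau:C(M)^\tau\longrightarrow\ft_\tau,
\]
which we call the \emph{comparison morphism}.

\begin{defi}\label{def:flat}
Fix a Riemannian metric. A distribution $\tau$ is \emph{nowhere flat} if for every compact $K\subset M$ and every $l\in\N$ there are $c,e>0$ with the following property. For all $x\in K$ and $0<r\leq c$ there is a test function $f$ with
\[
\supp f\subset B(x,r),\qquad \|f\|_{C^l}\leq1,\qquad |\tau(f)|\geq r^e .
\]
\end{defi}

The condition does not depend on the metric. A smooth density satisfies it exactly when it vanishes to infinite order at no point. Thus every nonzero real analytic density on a connected manifold is allowed, however singular its zero set. So are principal values and many singular measures, see Section \ref{sec:ex}.

\begin{thm}\label{thm:main}
For a distribution $\tau$ on $M$ the following are equivalent.
\begin{enumerate}
\item $\tau$ is nowhere flat.
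\item $\Phi_\tau:C(M)^\tau\to\ft_\tau$ is an $L_\infty$-quasi-isomorphism.
\item $\Phi_\tau$ is surjective on $H^1$.
\end{enumerate}
In this case every properly supported multilinear map satisfying \eqref{eq:cyclic} is continuous.
\end{thm}

For compact $M$ the support condition is empty. The theorem then describes the Lie algebra of \emph{all} cyclic cochains of the abstract algebra $A$.

There is also a polydifferential version. Let $\Cur_{poly}$ consist of the currents $\alpha\mapsto\int_MP\alpha$, where $P$ is a differential operator from forms to densities. If $\partial M=\emptyset$, these are the smooth currents. For a smooth density $\omega$, let $\ft^{poly}_\omega\subset\ft_\omega$ be the subalgebra obtained by using $\Cur_{poly}$ in \eqref{eq:model}.

\begin{thm}\label{thm:poly}
Let $M$ be a manifold with possibly empty boundary and no corners. Let $\omega$ be a smooth density without zeros on $\partial M$. Suppose that near each interior point, in suitable coordinates, $\omega$ is $x_1^m$ times a nowhere vanishing density, for some integer $m\geq0$. Then the polydifferential comparison morphism $\Dp(M)^\omega\to\ft^{poly}_\omega$ is an $L_\infty$-quasi-isomorphism.
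\end{thm}

Theorem \ref{thm:WC} is the case $\partial M=\emptyset$, $m=0$, by Lemma \ref{lem:exp}. Some restriction on the zeros is needed in Theorem \ref{thm:poly}: it fails for $x_1x_2\,dx_1dx_2$, to which Theorem \ref{thm:main} applies. We do not determine the exact range of the polydifferential statement. Even for a volume form, Theorem \ref{thm:main} says something different from Theorem \ref{thm:WC}, because non-local cochains contribute new cohomology classes (Corollary \ref{cor:extra}).

Felder and Shoikhet \cite{FS} treated divergence free polyvector fields before Theorem \ref{thm:WC} was known. Later Campos \cite{Ca} proved a BV version and Campos and Ward \cite{CW} a gravity version. All of these results concern volume forms and polydifferential operators. We consider only the Lie structure. For non-cyclic cochains, passing from polydifferential to continuous operators does not change the cohomology \cite{P,An}.

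The algebraic half of our proof rests on the formality of cyclic chains \cite{Sh2,D,W} and on two known ideas. The first is to regard an invariant pairing as a closed noncommutative two-form, and hence as a cyclic cocycle, following Kontsevich and Soibelman \cite{KS}. The second is to use twisted semidirect products, as de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV} do for Calabi--Yau algebras. The main new step is analytic. We show that every multilinear form is the sum of a cyclic one and one of the form $\tau(a_0\Psi(a_1,\dots,a_n))$. This replaces integration by parts. The decomposition is modelled on Bony's paraproduct \cite{B}, and the use of Markov's inequality follows the theory of extension operators \cite{Pl}.

\subsection{Structure of the paper}
Sections \ref{sec:hoch} and \ref{sec:linf} contain preliminaries on cochains and on $L_\infty$-algebras. Section \ref{sec:comp} defines $\Phi_\tau$ and reduces both theorems to a decomposition of multilinear forms. Section \ref{sec:smooth} constructs smoothing operators from $\tau$. Theorems \ref{thm:main} and \ref{thm:poly} are proved in Sections \ref{sec:proof} and \ref{sec:poly}. Section \ref{sec:app} classifies the deformations of $A$ that are closed with respect to $\tau$.

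\section{Hochschild and Cyclic Cochains}\label{sec:hoch}
\subsection{Supports and continuity}
A multilinear map $\Psi:A^n\to A$ is \emph{properly supported} if for each compact $K$ there is a compact $K'$ such that $a_0\Psi(a_1,\dots,a_n)=0$ whenever one of $a_0,\dots,a_n$ is supported in $K$ and another vanishes on $K'$. Such maps are closed under composition. The continuous ones form the space $C^n(M)$, and $C^0(M)=A$. Equivalently, the support of the Schwartz kernel in $M^{n+1}$ is \emph{proper}, meaning that each of its projections to $M$ is a proper map. We give $C(M)$ the Gerstenhaber bracket and the differential $[\mu,\cdot]$, where $\mu$ is the product of $A$.

Let $F^n$ be the space of distributions on $M^{n+1}$ with proper support. We regard them as multilinear forms $\phi(a_0,\dots,a_n)$, defined when at least one $a_i$ has compact support. Let $F^n_{poly}\subset F^n$ consist of the integrals over $M$ of density-valued polydifferential operators in $a_0,\dots,a_n$. Differential operators are only required to have locally bounded order. For Theorem \ref{thm:WC} this convention makes no difference, since it changes neither Hochschild nor, consequently, cyclic cohomology.

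\begin{lemma}\label{lem:cont}
If $\supp\tau=M$, every properly supported multilinear map $\Psi$ satisfying \eqref{eq:cyclic} is continuous.
\end{lemma}
\begin{proof}
Fix all arguments of $\Psi$ except $a_j$, and let $a_0$ have compact support. Cutting off the arguments and iterating \eqref{eq:cyclic} gives $\tau(a_0\Psi(a_1,\dots,a_n))=\tau(a_jg)$, where $g$ has compact support and does not depend on $a_j$. This is continuous in $a_j$. The functionals $f\mapsto\tau(a_0f)$ separate the points of $A$, because $\supp\tau=M$. Hence $a_j\mapsto\Psi(a_1,\dots,a_n)$ has closed graph and is continuous. A separately continuous multilinear map of Fr\'echet spaces is continuous.
\end{proof}

\subsection{Currents}
In coordinates, a current is a polynomial in odd variables $\xi_i=\partial/\partial x_i$ whose coefficients are distributions. Polyvector fields act by multiplication, and $\dv=\sum_i\partial_{x_i}\partial_{\xi_i}$. The Lie derivative is the graded commutator $L_\gamma=[\gamma,\dv]$, and the Schouten bracket is determined by $[L_\gamma,\delta]=[\gamma,\delta]_S$. Up to conventional signs, these operations are the transposes of contraction, the de Rham differential and the Lie derivative on forms.

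\subsection{The action on chains}
On $A^{\otimes(n+1)}$ put
\[
t(a_0,\dots,a_n)=(-1)^n(a_n,a_0,\dots,a_{n-1}),\qquad N=\sum_{i=0}^nt^i,
\]
and $s(a_0,\dots,a_n)=(1,a_0,\dots,a_n)$. For $\Psi\in C^p(M)$ and $r=n+1-p\geq0$, let $\Psi_{(0)}$ apply $\Psi$ to the first $p$ factors, and let $\Psi_{(i)}=t^i\Psi_{(0)}t^{-i}$. Set
\[
L'_\Psi=\sum_{i=0}^r\Psi_{(i)},\qquad
L_\Psi=\sum_{i=1}^r\Psi_{(i)}+\sum_{j=0}^{p-1}\Psi_{(0)}t^j .
\]
Both operators are zero if $r<0$. These are the standard representations of the graded Lie algebra of cochains on the bar complex and on Hochschild chains (see \cite{G,CFW}). The usual differentials are $b'=L'_\mu$ and $b=L_\mu$. Since $t\Psi_{(r)}=\Psi_{(0)}t^p$, we have
\begin{equation}\label{eq:inter}
L_\Psi(1-t)=(1-t)L'_\Psi,\qquad NL_\Psi=N\Psi_{(0)}N=L'_\Psi N .
\end{equation}
Moreover $b's+sb'=1$ and $bs+sb'=1-t$. If $\Psi$ is normalized, that is, vanishes when an argument equals $1$, then $L_\Psi s=(-1)^{p-1}sL'_\Psi$. The transposes of all these operators preserve $F^\bullet$. For polydifferential $\Psi$ they also preserve $F^\bullet_{poly}$.

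\subsection{The Hochschild--Kostant--Rosenberg maps}
The next lemma is essentially due to Connes \cite{Co}, Teleman \cite{T} and Pflaum \cite{P}. We give the proof, by Teleman's localization, because of our support conditions.

\begin{lemma}\label{lem:hkr}
The HKR maps $\Tp^\bullet(M)\to C^\bullet(M)$ and
\[
(\Cur^\bullet,0)\to(F^\bullet,b),\qquad \nu\mapsto\tfrac1{n!}\,\nu(a_0\,da_1\cdots da_n),
\]
are quasi-isomorphisms. So are $\Tp^\bullet(M)\to\Dp^\bullet(M)$ and $\Cur^\bullet_{poly}\to F^\bullet_{poly}$.
\end{lemma}
\begin{proof}
Let $\cN$ be the sheaf of smooth functions, or the sheaf of distributions with the weak topology. Regard $C^\infty(M^{n+1})$ as an $A$-module through the variable $x_0$. Let $\cE^n(U)$ be the space of continuous $A$-linear maps $C^\infty(M^{n+1})\to\cN(U)$. The transpose of $b$ makes $\cE$ a complex of fine sheaves. By the kernel theorem, $C^\bullet(M)$, respectively $F^\bullet$, is the subcomplex of properly supported elements of $\cE(M)$.

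Let $\chi\in C^\infty(M^2)$ equal $1$ on the diagonal. For $g\in C^\infty(M^{n+1})$ define
\[
(hg)(x_0,\dots,x_{n+1})=\sum_{j=0}^n(-1)^j\prod_{i=0}^j\chi(x_i,x_{i+1})\cdot g(x_0,\dots,\widehat{x}_{j+1},\dots,x_{n+1}).
\]
The summands form a presimplicial homotopy, and $bh+hb=1-T$, where $T$ is multiplication by $\chi(x_0,x_1)\cdots\chi(x_n,x_0)$. On supports, the transpose of $h$ only forgets a coordinate other than $x_0$. Hence it preserves properness. If $\chi$ has proper support, the transpose of $T$ takes values in properly supported elements. So the inclusion of these elements into $\cE(M)$ is a quasi-isomorphism.

Let $V$ be a convex chart around a point $x$, and let $\cE_V$ be the complex $\cE$ of the manifold $V$. The transpose of $h$ preserves the subcomplex $(\cE_V)_x$ of the stalk $\cE_x$. In any fixed degree the transpose of $T$ maps $\cE_x$ into it, provided $\chi$ is supported close enough to the diagonal. Thus the two stalks have the same cohomology.

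On $V$, the bar resolution and the Koszul resolution of the diagonal are both topologically free and continuously contractible. For the Koszul resolution one integrates along segments. Therefore the HKR map $C^\infty(V^{\bullet+1})\to\Omega^\bullet(V)$ is a homotopy equivalence of complexes of topological $C^\infty(V)$-modules. It follows that $\cN\otimes\wedge^\bullet TM\to\cE$ is a quasi-isomorphism on stalks. Both sides are bounded below complexes of fine sheaves, so the same holds on global sections.

The statement for $\Dp(M)$ is the classical one, and locally it is given by an $A$-linear homotopy equivalence. Locally, an element of $F^n_{poly}$ is uniquely a finite sum $\sum_\alpha\nu_\alpha(a_0\,\partial^{\alpha_1}a_1\cdots\partial^{\alpha_n}a_n)$ with $\nu_\alpha\in\Cur^0_{poly}$. So the last statement follows by tensoring with the sheaf $\Cur^0_{poly}$.
\end{proof}

\section{$L_\infty$-algebras}\label{sec:linf}
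Let $\g$ be a dg Lie algebra, $V$ a dg module and $v\in V^1$ a cocycle. Then $-v$ is a Maurer--Cartan element of the semidirect product $\g\ltimes V$. We denote the twisted dg Lie algebra by $\g\ltimes_vV$. Its differential is
\[
(x,w)\mapsto\big(dx,\ dw+(-1)^{|x|}x\cdot v\big).
\]
For example, $\ft_\tau=\Tp^{\bullet+1}(M)\ltimes_{u\tau}u\,\Cur[u]$.

\begin{lemma}\label{lem:twist}
(i) If $v-v'=dy$, then $(x,w)\mapsto(x,w+x\cdot y)$ is an isomorphism $\g\ltimes_vV\to\g\ltimes_{v'}V$.

(ii) Let $\cU:\g\to\g'$ be an $L_\infty$-quasi-isomorphism, $V'$ a dg $\g'$-module, and $\mathcal S:V\to\cU^*V'$ a quasi-isomorphism of $L_\infty$-modules. Then there is an $L_\infty$-quasi-isomorphism $\g\ltimes_vV\to\g'\ltimes_{\mathcal S_0v}V'$ covering $\cU$.
\end{lemma}
\begin{proof}
Part (i) is a direct check. In (ii), the pair $(\cU,\mathcal S)$ is an $L_\infty$-morphism $\g\ltimes V\to\g'\ltimes V'$ whose Taylor coefficients vanish when two arguments lie in $V$. Twisting by $-v$ therefore involves only finite sums, and the image of $-v$ is $-\mathcal S_0v$. The twisted linear term is $\mathcal S_0$ on the subcomplex $V$ and $\cU_1$ on the quotient $\g$. Hence it is a quasi-isomorphism.
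\end{proof}

\subsection{Special case: a volume form}
An algebraic version of the following lemma appears in \cite[Section 11]{TV}.

\begin{lemma}\label{lem:exp}
If $\partial M=\emptyset$ and $\omega$ is a positive smooth density, then $\ft^{poly}_\omega$ is $L_\infty$-isomorphic to $(\Tp^{\bullet+1}(M)[u],u\dv_\omega)$.
\end{lemma}
\begin{proof}
We have $\Cur_{poly}=\Tp(M)\omega$ and $\dv(\gamma\omega)=(\dv_\omega\gamma)\omega$. It suffices to give a formal change of variables that intertwines the vector fields $x\mapsto dx+\frac12[x,x]$. Here $x$ has degree one and has coefficients in an arbitrary nilpotent graded commutative algebra. Write $x=\pi+ug$ with $\pi$ independent of $u$, and take
\[
\pi+ug\ \longmapsto\ \pi+u(1-e^{-g})\omega .
\]
This map is invertible. In the source the vector field is $\frac12[\pi,\pi]_S+uG$, where
\[
G=\dv_\omega\pi+[\pi,g]_S+u\big(\dv_\omega g+\tfrac12[g,g]_S\big).
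\]
At the image point it is
\[
\tfrac12[\pi,\pi]_S-u(L_\pi+u\dv)(e^{-g}\omega)=\tfrac12[\pi,\pi]_S+ue^{-g}G\,\omega .
\]
The derivative of our map sends the first expression to the second.
\end{proof}

\section{The Comparison Morphism}\label{sec:comp}
\subsection{Formality of cyclic chains}
Let $\bar D_{poly}(M)$ be the normalized polydifferential operators. Let $\bar C$ be the normalized Hochschild chains, in nonpositive degrees, with Connes' operator $B=sN$. We use the following published result.

\begin{thm}[\cite{K,Sh2,D,W}; see also {\cite[Section 1.2]{CFW}}]\label{thm:chains}
Let $\partial M=\emptyset$. There are an $L_\infty$-quasi-isomorphism $\cU:\Tp^{\bullet+1}(M)\to\bar D^{\bullet+1}_{poly}(M)$ and a $u$-linear morphism of $L_\infty$-modules over $\Tp^{\bullet+1}(M)$
\[
\cV:\cU^*(\bar C[[u]],b+uB)\to(\Omega^{-\bullet}(M)[[u]],ud).
\]
The map $\cU_1$ and the reduction of $\cV_0$ modulo $u$ are the HKR maps. All Taylor coefficients of $\cU$ and $\cV$ are polydifferential operators.
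\end{thm}

The last property is part of the construction, and is also used in \cite[Section 2]{CFW}. One applies graph formulas in the fibres of Fedosov resolutions, and the contractions of these resolutions are built from bundle maps and covariant derivatives. By locality the theorem also holds if $M$ has corners: embed $M$ as a closed domain in a manifold without boundary and restrict the operators.

\subsection{A module containing the trace and the pairing}
Consider the cyclic bicomplex of chains with one additional column. Its columns, numbered $0,1,2,\dots$, are
\[
(A^{\otimes(\bullet+1)},-b')\xleftarrow{\ N\ }(A^{\otimes(\bullet+1)},b)\xleftarrow{1-t}(A^{\otimes(\bullet+1)},-b')\xleftarrow{\ N\ }\cdots
\]
Let $\Psi\in C^p(M)$ act by $L_\Psi$ on the odd columns and by $(-1)^{p-1}L'_\Psi$ on the even ones. By \eqref{eq:inter} the total complex $(X,D)$ is a dg module over $C(M)$.

Let $Y$ be the transposed dg module. It has a copy of $F^n$ in column $i$ and total degree $n+i$, and its differential is $d\phi=-(-1)^{|\phi|}\phi\circ D$. The even columns are acyclic, because $b's+sb'=1$. The rows compute the cohomology of finite cyclic groups, so they are exact except in column $0$. Hence the inclusion into $Y$ of the submodule
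\[
Z=\{\phi\text{ in column }0:\ \phi\circ N=0\}=\{\phi\circ(1-t):\phi\in F^\bullet\}
\]
is a quasi-isomorphism. Note that $Z^0=0$.

For a distribution $\nu$ put $\varpi_\nu(a_0,a_1)=\nu(a_0a_1)$. This is a cocycle in $Z^1$. Let $\tau_i$ denote $\tau\in F^0$ placed in column $i$. Then
\begin{equation}\label{eq:cohom}
d\tau_0=\varpi_\tau-\tau_1 .
\end{equation}

\begin{prop}\label{prop:model}
There is an $L_\infty$-quasi-isomorphism $\ft_\tau\to C(M)\ltimes_{\tau_1}Y$ covering $\cU$.
\end{prop}
\begin{proof}
Up to an overall degree shift, define a map $X\to\bar C((u))/\bar C[[u]]$ as follows. It is zero on column $0$. It sends $x$ in column $2j-1$ to $u^{-j}x$, and $y$ in column $2j$ to $u^{-j}sy$, for $j\geq1$. The identities for $s$ in Section \ref{sec:hoch} show that this is a morphism of dg modules over $\bar D_{poly}(M)$.

Compose it with $\cV$ and transpose. A current composed with a polydifferential operator is a distribution supported on the diagonal, so it lies in $F^\bullet$. We obtain a morphism of $L_\infty$-modules $\mathcal S:u\,\Cur[u]\to\cU^*Y$. For degree reasons $\mathcal S_0(u\tau)=\tau_1$.

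Filter the source by powers of $u$, and filter $Y$ by the subcomplexes formed by the columns $\geq2j-1$. Both filtrations are finite in each degree. After discarding the acyclic even columns, the associated graded map of $\mathcal S_0$ consists of copies of the HKR map $\Cur^\bullet\to(F^\bullet,b)$. By Lemma \ref{lem:hkr}, both $\mathcal S_0$ and $\cU_1:\Tp^{\bullet+1}(M)\to C(M)$ are quasi-isomorphisms. Now apply Lemma \ref{lem:twist}(ii).
\end{proof}

\subsection{Cyclic cochains as a stabilizer}
For $\Psi\in C^n(M)$ put $\phi_\Psi(a_0,\dots,a_n)=\tau(a_0\Psi(a_1,\dots,a_n))$. The form $\varpi_\tau\circ L'_\Psi$ is
\[
\tau\big(\Psi(a_0,\dots,a_{n-1})a_n\big)+(-1)^{n-1}\tau\big(a_0\Psi(a_1,\dots,a_n)\big).
\]
Hence
\begin{equation}\label{eq:stab}
\Psi\cdot\varpi_\tau=\pm\,\phi_\Psi\circ(1-t).
\end{equation}
So $C(M)^\tau$ is the stabilizer of the cocycle $\varpi_\tau$, and in particular it is a dg Lie subalgebra. Using \eqref{eq:cohom}, Lemma \ref{lem:twist}(i) and Proposition \ref{prop:model}, we obtain
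\begin{equation}\label{eq:zigzag}
C(M)^\tau\stackrel{\iota}{\hookrightarrow}C(M)\ltimes_{\varpi_\tau}Z\xrightarrow{\sim}C(M)\ltimes_{\varpi_\tau}Y\cong C(M)\ltimes_{\tau_1}Y\xleftarrow{\sim}\ft_\tau .
\end{equation}

\begin{defi}
The comparison morphism $\Phi_\tau$ is the composite \eqref{eq:zigzag}, with the last arrow replaced by an $L_\infty$-quasi-inverse.
\end{defi}

If $\tau$ is a smooth density, the whole diagram \eqref{eq:zigzag} restricts to $\Dp(M)$, $F_{poly}$ and $\Cur_{poly}$. The marked arrows remain quasi-isomorphisms by Lemma \ref{lem:hkr}. This defines the polydifferential comparison morphism.

For $0\leq j\leq n$ let $R_j\subset F^n$ be the space of forms
\[
\tau\big(a_j\Psi(a_0,\dots,\widehat{a}_j,\dots,a_n)\big),\qquad\Psi\in C^n(M).
\]

\begin{prop}\label{prop:crit}
(i) The morphism $\Phi_\tau$ is a quasi-isomorphism if for all $n\geq1$
\begin{equation}\label{eq:dec}
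F^n=R_0+(R_1\cap\dots\cap R_n).
\end{equation}
(ii) If $\Phi_\tau$ is surjective on $H^1$, then for every $\nu\in\Cur^0$ there is $P\in C^1(M)$ such that, for all test functions,
\begin{equation}\label{eq:sym}
\nu(a_0a_1)=\tau(a_0Pa_1+a_1Pa_0).
\end{equation}
Both statements also hold with $\Dp(M)$, $F_{poly}$, $\Cur_{poly}$ in place of $C(M)$, $F$, $\Cur$.
\end{prop}
\begin{proof}
We may replace $\Phi_\tau$ by $\iota$.

(i) The cokernel of $\iota$ is a shifted cone of the injective map $C(M)/C(M)^\tau\to Z[1]$ given by \eqref{eq:stab}. It suffices to show that this map is onto. Let $\phi\in F^n$ with $n\geq1$, and choose $\psi\in R_1\cap\dots\cap R_n$ with $\phi-\psi\in R_0$. The rotation $t^i$ moves $a_0$ to position $i$, so $\psi\circ t^i\in R_0$ for $1\leq i\leq n$. Thus $\phi-\psi\circ N=\phi_\Psi$ for some $\Psi$. Since $N(1-t)=0$, we get $\phi\circ(1-t)=\phi_\Psi\circ(1-t)$.

(ii) The cocycle $(0,\varpi_\nu)$ is cohomologous to one in the image of $\iota$. Since $Z^0=0$, this gives $\varpi_\nu=P\cdot\varpi_\tau$ for some $P\in C^1(M)$. Up to the sign of $P$, this is \eqref{eq:sym}.
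\end{proof}

\section{Nowhere Flat Distributions}\label{sec:smooth}
\subsection{Examples}\label{sec:ex}
\begin{ex}
A positive measure $\tau$ is nowhere flat if and only if a bound $\tau(B(x,r))\geq r^e$ holds for small $r$, locally uniformly in $x$. To see this, test on bump functions. Examples are all doubling measures of full support, and the purely atomic measure $\sum q^{-3}\delta_{p/q}$ on $\R/\mathbb Z$, summed over reduced fractions.
\end{ex}

\begin{ex}
A smooth density $f\,dx$ is nowhere flat if and only if $f$ has no zero of infinite order. Necessity is clear. Conversely, on a compact subset of a chart there is $m$ such that $\max_{|\alpha|\leq m}|\partial^\alpha f|$ has a positive lower bound. Choose test functions $g_\alpha$, supported in the positive orthant, with $\int g_\alpha y^\beta dy=\alpha!\,\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\leq m$. The claim follows from
\[
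\int g_\alpha\Big(\frac{y-x}r\Big)f(y)\,dy=r^{d+|\alpha|}\partial^\alpha f(x)+O(r^{d+m+1}).
\]
\end{ex}

\begin{ex}\label{ex:pv}
If $g\tau$ is nowhere flat for some smooth function $g$, then so is $\tau$. This applies to the principal value of $dx/x_1$.
\end{ex}

\subsection{Smoothing operators}
We now approximate the identity of $A$ by operators that depend on a function $a$ only through the distribution $a\tau$.

\begin{prop}\label{prop:smooth}
Let $\tau$ be nowhere flat. There are $G_k\in C^\infty(M^2)$, $k\geq1$, all supported in one proper subset of $M^2$, such that the operators
\[
(S_ka)(x)=\tau\big(G_k(x,\cdot)\,a\big)
\]
have the following properties.
\begin{itemize}
\item[(S1)] Each continuous seminorm of $G_k$ grows at most polynomially in $k$.
\item[(S2)] For each continuous seminorm $q$ on $A$ and each $e$ there is a continuous seminorm $q'$ with $q(a-S_ka)\leq k^{-e}q'(a)$ for all $a$ and $k$.
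\end{itemize}
\end{prop}
\begin{proof}
Choose a locally finite cover by relatively compact charts, each identified with a relatively open subset $U$ of the cube $I=[-1,1]^d$. Choose a subordinate partition of unity, and let $\eta\in C_c^\infty(U)$ be one of its members. We construct kernels supported in a fixed compact subset of $U^2$ that satisfy (S1), and (S2) with $\eta a-S_ka$ on the left. Summing over the cover then proves the proposition. Below, $C$ and $e$ are constants independent of $k$, which may change from line to line.

\emph{Step 1: norms.} Let $T_\alpha$, $\alpha\in\N^d$, be the products of Chebyshev polynomials. For $a=\sum a_\alpha T_\alpha\in C^\infty(I)$ and a distribution $\nu$ on $I$ put
\[
\|a\|_l^2=\sum(1+|\alpha|)^{2l}a_\alpha^2,\qquad
\|\nu\|_{-l}^2=\sum(1+|\alpha|)^{-2l}\nu(T_\alpha)^2 .
\]
The norms $\|\cdot\|_l$ define the topology of $C^\infty(I)$. Indeed, the $a_\alpha$ are the Fourier coefficients of $a(\cos t_1,\dots,\cos t_d)$, and Markov's inequality gives $\|T_\alpha\|_{C^m}\leq C(1+|\alpha|)^{2m}$. Let $E_k$ be the space of polynomials of degree at most $k$. Let $\Pi_k$ denote truncation to $|\alpha|\leq k$, on functions and on distributions. For each $l$ we have
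\begin{equation}\label{eq:bern}
\|p\|_l\leq Ck^e\|p\|_\infty\quad(p\in E_k),\qquad
\|(1-\Pi_k)v\|_l\leq k^{-i}\|v\|_{l+i}\quad(i\geq0).
\end{equation}
The second inequality also holds for distributions and negative indices.

\emph{Step 2: a lower bound.} Choose $\chi\in C_c^\infty(U)$ equal to $1$ on an open set $U_1\supset\supp\eta$. Choose $\rho\in C^\infty(I)$ which vanishes on $\supp\eta$ and equals $1$ on an open set $U_2$ with $U_1\cup U_2=I$. Put
\[
Ja=(a\chi\tau,\ a\rho\,dx).
\]
Since $\chi\tau$ has finite order, we can fix $l$ such that $a\mapsto\|Ja\|_{1-l}$ is a continuous seminorm on $C^\infty(I)$. We claim that
\begin{equation}\label{eq:lower}
\|p\|_\infty\leq Ck^e\|Jp\|_{-l}\qquad(p\in E_k).
\end{equation}
Assume $\|p\|_\infty=|p(x)|=1$. By \eqref{eq:bern} the gradient of $p$ is polynomially bounded in $k$. So $|p|\geq1/2$ on a ball $B(x,r)$ with $r=C^{-1}k^{-e}$. For large $C$ this ball lies in $U_1$ or in $U_2$. Let $\lambda=\tau$ in the first case and $\lambda=dx$ in the second.

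Fix $m$ with $\|\cdot\|_l\leq C\|\cdot\|_{C^m}$. Both $\tau$ and $dx$ are nowhere flat. So there is $f$ supported in $B(x,r)$ with $\|f\|_{C^m}\leq1$ and $|\lambda(f)|\geq C^{-1}k^{-e}$. By \eqref{eq:bern} and the quotient rule, $\|f/p\|_l\leq Ck^e$. One component of $Jp$ equals $p\lambda$ on the ball, and therefore
\[
|\lambda(f)|=|(p\lambda)(f/p)|\leq\|Jp\|_{-l}\,\|f/p\|_l .
\]
This proves \eqref{eq:lower}.

\emph{Step 3: a left inverse.} For $p\in E_k$, \eqref{eq:bern} and \eqref{eq:lower} give
\[
\|(1-\Pi_R)Jp\|_{-l}\leq R^{-1}\|Jp\|_{1-l}\leq CR^{-1}k^e\|Jp\|_{-l}.
\]
Choose $R=R(k)$ of polynomial growth such that the last coefficient is at most $1/2$. Then \eqref{eq:lower} holds with $\Pi_RJ$ in place of $J$. On the Hilbert space of pairs of distributions with norm $\|\cdot\|_{-l}$, let $\Lambda_k$ be the orthogonal projection onto $\Pi_RJE_k$ followed by the inverse of $\Pi_RJ|_{E_k}$. It takes values in $E_k$ and satisfies
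\[
\Lambda_k=\Lambda_k\Pi_R,\qquad \Lambda_kJp=p\quad(p\in E_k),\qquad\|\Lambda_kv\|_\infty\leq Ck^e\|v\|_{-l}.
\]
Define $S_ka=\chi\Lambda_kJ(\eta a)=\chi\Lambda_k(\eta a\tau,0)$. If $T^*_\alpha$ is the basis dual to $T_\alpha$, the kernel of $S_k$ is
\[
G_k(x,y)=\chi(x)\eta(y)\sum_{|\alpha|\leq R}\Lambda_k(T_\alpha^*,0)(x)\,T_\alpha(y).
\]
As $\|T^*_\alpha\|_{-l}\leq1$, property (S1) follows from \eqref{eq:bern}. Finally,
\[
\eta a-S_ka=\chi\,(1-\Lambda_kJ)(1-\Pi_k)(\eta a).
\]
For each $i$ there are $i'$ and $e$ with $\|(1-\Lambda_kJ)g\|_i\leq Ck^e\|g\|_{i'}$ for all $g$. The second inequality in \eqref{eq:bern} now gives (S2).
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}
The implication (2)$\Rightarrow$(3) is trivial. A nowhere flat distribution has full support, so the statement on continuity is Lemma \ref{lem:cont}. Two implications remain.

\subsection{The condition is sufficient}
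Let $\tau$ be nowhere flat. We verify \eqref{eq:dec}. Let $\phi\in F^n$ with $n\geq1$. Take the $S_k$ of Proposition \ref{prop:smooth}, and put $S_0=0$ and $\Delta_k=S_k-S_{k-1}$. For $1\leq j\leq n$ define
\[
\Psi_j(a_0,\dots,\widehat a_j,\dots,a_n)(y)=\sum_{k\geq1}\phi\big(\Delta_ka_0,S_ka_1,\dots,G_k(\cdot,y),\dots,S_ka_n\big),
\]
with $G_k(\cdot,y)$ in place of $S_ka_j$. Define also
\begin{multline*}
\Psi_0(a_1,\dots,a_n)(y)=\sum_{k\geq2}\sum_{i=1}^n\phi\big(G_{k-1}(\cdot,y),S_{k-1}a_1,\dots,S_{k-1}a_{i-1},\\
\Delta_ka_i,S_ka_{i+1},\dots,S_ka_n\big).
\end{multline*}

We claim that all these maps belong to $C^n(M)$. Let $y$ range over a compact set. The functions $G_k(\cdot,y)$ then have their supports in a fixed compact set. Since $\phi$ has proper support, each term is bounded by the product of one fixed continuous seminorm of its arguments. The same holds after differentiating in $y$. In these bounds:
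\begin{itemize}
\item any given $y$-derivative of the kernel contributes a fixed power of $k$, by (S1);
\item the $S_k$ are equicontinuous, by (S2);
\item the factor containing $\Delta_k$ decays faster than any power of $k$, again by (S2).
\end{itemize}
Thus the series converge in $A$ and define continuous multilinear maps. They are properly supported, because $\phi$ is and the $G_k$ have a common proper support.

Now let the $a_i$ have compact support, and put
\[
\psi(a_0,\dots,a_n)=\sum_{k\geq1}\phi(\Delta_ka_0,S_ka_1,\dots,S_ka_n).
\]
Fubini's theorem for distributions, applied to each term, gives
\[
\psi(a_0,\dots,a_n)=\tau\big(a_j\Psi_j(a_0,\dots,\widehat a_j,\dots,a_n)\big)\qquad(1\leq j\leq n).
\]
So $\psi\in R_1\cap\dots\cap R_n$. By (S2),
\[
\phi(a_0,\dots,a_n)=\sum_{k\geq1}\big(\phi(S_ka_0,\dots,S_ka_n)-\phi(S_{k-1}a_0,\dots,S_{k-1}a_n)\big).
\]
Expand each difference by replacing $S_k$ with $S_{k-1}$ in one argument at a time, from left to right. The terms containing $\Delta_ka_0$ add up to $\psi$. The others add up to $\tau(a_0\Psi_0(a_1,\dots,a_n))$. Hence $\phi-\psi\in R_0$. By Proposition \ref{prop:crit}(i), this proves (1)$\Rightarrow$(2).

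\subsection{The condition is necessary}
Suppose that Definition \ref{def:flat} fails for some $K$ and $l$. Then for each $j\geq1$ there are $x_j\in K$ and $0<r_j\leq2^{-j}$ such that
\[
|\tau(f)|\leq r_j^{\,j}\|f\|_{C^l}\qquad\text{whenever }\supp f\subset B(x_j,r_j).
\]
Let $\nu=\sum_j2^{-j}\delta_{x_j}$, and suppose that $P\in C^1(M)$ satisfies \eqref{eq:sym}. For large $j$ choose bump functions $a_j$ supported in $B(x_j,r_j)$, with $a_j(x_j)=1$ and $\|a_j\|_{C^m}\leq C_mr_j^{-m}$ for all $m$. By continuity of $P$ there is $m$ such that the $C^l$-norm of $Pa_j$ on a fixed compact neighbourhood of $K$ is at most $Cr_j^{-m}$. Therefore
\[
r_j\leq2^{-j}\leq\nu(a_j^2)=2\tau(a_jPa_j)\leq Cr_j^{\,j-l-m}.
\]
This is false for large $j$. By Proposition \ref{prop:crit}(ii), $\Phi_\tau$ is not surjective on $H^1$. This proves (3)$\Rightarrow$(1), and with it Theorem \ref{thm:main}. \qed

\section{Polydifferential Cochains}\label{sec:poly}
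\subsection{The proof of Theorem \ref{thm:poly}}
Write $F$ for $F^n_{poly}$, and define the $R_j$ with polydifferential $\Psi$. We have to prove \eqref{eq:dec}. Multiplying $a_0$ by a function preserves every $R_j$. By a partition of unity it therefore suffices to work in a small chart, with operators of finite order. The $R_j$ do not change when $\omega$ is multiplied by a function without zeros. So we may assume $\omega=x^m\,dx\,dy$, where $x=x_1$ and $y=(x_2,\dots,x_d)$. For a differential operator $P$, let $P_{(j)}$ be the endomorphism of $F$ that replaces $a_j$ by $Pa_j$.

\emph{Interior charts.} Integration by parts shows that $R_j=x_{(j)}^mF$. Let $W=F/R_0$ and $j\geq1$. The operators $z=x_{(j)}$ and $\partial=-(\partial_x)_{(j)}$ commute with $x_{(0)}$. Hence they act on $W$, and $[\partial,z]=1$. The operator $x_{(j)}-x_{(0)}$ lowers the order of a polydifferential operator, and $x_{(0)}^m=0$ on $W$. So $z$ is locally nilpotent on $W$.

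It follows that $z$ is surjective, by the argument of Kashiwara's lemma. Indeed, if $z^kw=0$, then $z^{k-1}(kw+z\partial w)=\partial z^kw=0$. Induction on $k$ gives $kw+z\partial w\in zW$, and so $w\in zW$. Consequently $W=x_{(1)}^m\cdots x_{(n)}^mW$. These operators commute, so \eqref{eq:dec} follows.

\emph{Boundary charts.} Here $m=0$, and we use a product chart with $x\geq0$. For $\kappa\in\N^{n+1}$ put
\[
\beta_\kappa=\int_{x=0}\prod_{i=0}^n\partial_x^{\kappa_i}a_i\;dy,\qquad
\phi_\kappa=\int\partial_x^{\kappa_0+1}a_0\prod_{i=1}^n\partial_x^{\kappa_i}a_i\;dx\,dy .
\]
If $P$ is a differential operator in the variables $y$, or the Euler operator $\theta=x\partial_x$, then integrating $P$ by parts produces no boundary term. So each $P_{(i)}$ preserves each $R_j$. Modulo $R_0$, the space $F$ is generated by the $\beta_\kappa$ under the operators in $y$. It thus suffices to decompose $\beta_\kappa$.

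Integrate by parts in $x$. For $j\geq1$, the form $\phi_\kappa$ is congruent modulo $R_j$ to a linear combination of the $\beta_\lambda$ with $|\lambda|=|\kappa|$ and $\lambda_j<\kappa_j$. Modulo $R_0$ it is congruent to $-\beta_\kappa$ plus a combination of the $\beta_\lambda$ with $|\lambda|=|\kappa|$ and $\lambda_0<\kappa_0$. Moreover $\theta_{(i)}\beta_\lambda=\lambda_i\beta_\lambda$. Choose a polynomial $p$ with $p(\kappa)=-1$ and $p(\lambda)=0$ for all other $\lambda$ with $|\lambda|=|\kappa|$. Then
\[
\psi=p(\theta_{(0)},\dots,\theta_{(n)})\,\phi_\kappa
\]
lies in $R_1\cap\dots\cap R_n$, and $\beta_\kappa-\psi\in R_0$. Proposition \ref{prop:crit}(i) completes the proof. \qed

\begin{rem}
Let $f=x_1x_2$ and $\omega=f\,dx_1dx_2$ on $\R^2$. Then the polydifferential comparison morphism is not surjective on $H^1$. Otherwise \eqref{eq:sym}, with $\nu=dx_1dx_2$, would give a differential operator $P$ with $1=fP+P^{*}f$, where $P^*$ is the formal adjoint. Applying this identity to $\delta(x_2)$ gives $\delta(x_2)=x_1x_2P\delta(x_2)$. Near the origin, $P\delta(x_2)=\sum_ig_i(x_1)\delta^{(i)}(x_2)$ with smooth $g_i$. Hence $1=-x_1g_1(x_1)$, which is impossible.
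\end{rem}

\subsection{The non-local classes}
\begin{cor}\label{cor:extra}
Let $\partial M=\emptyset$ and let $\omega$ be a positive smooth density. For every $k$ there is an exact sequence
\[
0\to H^k\big(\Dp(M)^\omega\big)\to H^k\big(C(M)^\omega\big)\to
\frac{\Cur^{k-1}\cap\ker\dv}{\Cur^{k-1}_{poly}\cap\ker\dv}\to0,
\]
where $n$-linear cochains have degree $n-1$. In particular, the inclusion of the polydifferential cyclic cochains is never a quasi-isomorphism.
\end{cor}
\begin{proof}
By the two theorems and \eqref{eq:zigzag}, we may consider the inclusion $\ft_\omega^{poly}\subset\ft_\omega$ instead. Its cokernel is $u(\Cur/\Cur_{poly})[u]$. By de Rham's theorem, $\Cur/\Cur_{poly}$ is acyclic for $\dv$. So the cohomology of the cokernel lies in the coefficient of $u^1$, and consists of the closed currents modulo the smooth closed currents. Each such class lifts to a cocycle $u\nu\in\ft_\omega$, so the connecting maps vanish. For $k=1$ the quotient is the space of distributions modulo smooth densities, which is nonzero.
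\end{proof}

\section{Application: Closed Deformations}\label{sec:app}
We extend the classification of closed star products of \cite{Sh1,WC} to singular traces.

\begin{defi}
A \emph{$\tau$-closed deformation} is an associative product $\star=\mu+\sum_{j\geq1}\hbar^j\mu_j$ on $A[[\hbar]]$, with properly supported bilinear $\mu_j$, such that
\[
\tau\big(f(g\star h)\big)=\tau\big(g(h\star f)\big)
\]
for all test functions. Two such products are \emph{equivalent} if they are intertwined by a series $D=1+\sum_{j\geq1}\hbar^jD_j$ of properly supported operators with $\tau(Df\,Dg)=\tau(fg)$.
\end{defi}

\begin{thm}\label{thm:class}
Let $\tau$ be nowhere flat. The equivalence classes of $\tau$-closed deformations are in bijection with the pairs
\[
\pi\in\hbar\Tp^2(M)[[\hbar]],\qquad\tau_\hbar\in\tau+\hbar\,\Cur^0[[\hbar]],
\]
satisfying $[\pi,\pi]_S=0$ and $\dv(\pi\tau_\hbar)=0$, modulo the action of $\exp(\hbar\Tp^1(M)[[\hbar]])$. The deformation attached to $(\pi,\tau_\hbar)$ is isomorphic to the Kontsevich star product of $\pi$ by a series of continuous operators.
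\end{thm}
\begin{proof}
By Lemma \ref{lem:cont}, the $\tau$-closed deformations are the Maurer--Cartan elements of $\hbar C(M)^\tau[[\hbar]]$. A series $D$ preserves $\varpi_\tau$ exactly when $\log D$ is cyclic, so equivalence is gauge equivalence.

The degree one elements of $\hbar\ft_\tau[[\hbar]]$ have the form $\pi+u\nu$. With $\tau_\hbar=\tau-\nu$, the Maurer--Cartan equation becomes the two stated equations. The degree zero elements are vector fields, and they act on $(\pi,\tau_\hbar)$ by Lie derivatives.

An $L_\infty$-quasi-isomorphism induces a bijection on gauge classes of Maurer--Cartan elements \cite{K}, so the first claim follows from Theorem \ref{thm:main}. The second holds because the last arrow in \eqref{eq:zigzag} covers $\cU$ and the others cover the identity of $C(M)$.
\end{proof}

Take $\pi=\hbar\pi_0$ and $\tau_\hbar=\tau$. We see that a Poisson structure $\pi_0$ has a $\tau$-closed quantization for every nowhere flat distribution $\tau$ that vanishes on Poisson brackets. For volume forms this is the theorem of Felder and Shoikhet \cite{FS}. The formality of chains \cite{Sh2,D} already shows that such a distribution deforms to a trace. The additional point here is that the product is cyclic for the undeformed pairing $\tau(fg)$. Under the hypotheses of Theorem \ref{thm:poly} the same proof gives bidifferential $\mu_j$.

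\begin{ex}
Let $M$ be oriented, without boundary and of dimension $2n$. Let $\pi_0$ be a Poisson structure such that $\pi_0^n$ meets the zero section transversally in a nonempty set. Near that set, in suitable coordinates,
\[
\pi_0=x_1\partial_{x_1}\wedge\partial_{y_1}+\sum_{i\geq2}\partial_{x_i}\wedge\partial_{y_i}.
\]
An invariant density is locally a constant multiple of $dx\,dy/x_1$ away from $x_1=0$. Hence there is no invariant volume form, and Theorem \ref{thm:WC} yields no closed quantization. The principal value $\tau$ of the Liouville form satisfies $\dv(\pi_0\tau)=0$, and it is nowhere flat by Example \ref{ex:pv}. So $\pi_0$ has a $\tau$-closed quantization.
\end{ex}

\end{document}
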